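\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\ALG}{\textsc{Alg}\xspace}
\newcommand{\OPT}{\textsc{Opt}\xspace}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\atime}{\mathsf{atime}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\ready}{\mathsf{ready}}
\newcommand{\costALG}{\mathsf{cost}_{\mathrm{ALG}}}
\newcommand{\costOPT}{\mathsf{cost}_{\mathrm{OPT}}}
\newcommand{\lenALG}{\mathsf{len}_{\mathrm{ALG}}}
\newcommand{\lenOPT}{\mathsf{len}_{\mathrm{OPT}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Root in Time: A Short Analysis of\\
Deterministic Online Matching With Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

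\begin{abstract}
In online Min-cost Perfect Matching with Delays (MPMD), $2m$ requests arrive
over time in a metric space and have to be paired. A pair costs the distance
between its requests plus the time they have waited. Bienkowski, Kraska and
Schmidt gave the first deterministic algorithm for general metrics and proved
that it is $O(m^{\log_2 5.5}) = O(m^{2.46})$-competitive.

We give a one-page proof of their theorem with a better bound: the same
algorithm, with the same parameters, is $9m$-competitive. The proof uses one
potential function, built from square roots of edge lengths. It needs no
decomposition into cycles, no trees, no recurrences and no linear programming.
\end{abstract}

\section{Introduction}

This paper gives a short analysis of the first deterministic algorithm for
Min-cost Perfect Matching with Delays (MPMD) in general metrics~\cite{BKS}. To
picture the problem, think of a server that seats arriving players at
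two-person game tables. Players want an opponent of similar skill, and they
want to start soon. The server may hold a player back in the hope that a better
opponent shows up, but it does not know who will come, and it cannot undo a
pairing.

\subsection{Problem definition}

An input consists of $2m$ requests. Request $p$ appears at time $\atime(p)$ at
a point of a metric space, and $\dist(p,q)$ is the distance between the points
of $p$ and $q$. Different requests may share a point or an arrival time. At any
time $\tau \geq \atime(p)$, the waiting time of $p$ is
$\wait_\tau(p) = \tau - \atime(p)$. Two unmatched requests $p$ and $q$ that
have arrived by time $\tau$ may be joined at that time by a \emph{matching
edge}, at cost
\[
  \dist(p,q) + \wait_\tau(p) + \wait_\tau(q) \enspace.
\]
Every request has to be matched eventually. An online algorithm knows neither
$m$ nor the future requests. It is \emph{$c$-competitive} if on every input its
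total cost is at most $c$ times that of an optimal offline solution \OPT.

\subsection{Previous work}

Emek, Kutten and Wattenhofer~\cite{EKW} introduced MPMD and gave a randomized
algorithm for $n$-point metrics known in advance. Azar, Chiplunkar and
Kaplan~\cite{ACK} improved the ratio to $O(\log n)$, and Ashlagi et
al.~\cite{Ashlagi} proved a lower bound of $\Omega(\log n/\log\log n)$.

The deterministic algorithm studied here, called \ALG, is due to Bienkowski,
Kraska and Schmidt~\cite{BKS}. Their main theorem says that with parameters
$\alpha = 1/2$ and $\beta = 2$ it is $O(m^{\log_2 5.5})$-competitive. The proof
records in a forest how the alternating paths of \ALG and \OPT merge, bounds
the weight of each tree by an induction on rescaled weights, and separately
estimates the edges that close cycles.

Later improvements came from different algorithms. Bienkowski, Kraska, Liu and
Schmidt~\cite{BKLS} obtained the ratio $2m+1$ by growing a dual solution on a
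laminar family of sets. Azar and Jacob-Fanani~\cite{AJ} obtained
$O(\varepsilon^{-1} m^{\log_2((3+\varepsilon)/2)})$ with a greedy rule. Their
proof reduces to a single alternating cycle, and then derives and solves a
recurrence for the worst case. With more elaborate methods, Dufay and
Wattenhofer~\cite{DW} reached $O(\log^5 m)$, and Ahmadian et
al.~\cite{Ahmadian} reached $O(\log m)$.

\subsection{Our contribution}

We prove that \ALG, with $\alpha = 1/2$, $\beta = 2$ and arbitrary
tie-breaking, is $9m$-competitive in every metric space
(Theorem~\ref{thm:main}). This implies the theorem of~\cite{BKS}, and shows
that its exponent is not tight, a question left open there. The ratio is not
the best known for MPMD; our aim is a simple proof.

There are two steps. First, the two matching conditions of \ALG amount to a
single one, expressed by a suitable distance between requests. In this
distance, \ALG is greedy up to a factor of~$2$. Second, we repair the optimal
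matching after each decision of \ALG. A repair replaces two edges, of lengths
$x^2$ and $y^2$, by one of length at most $x^2 + 2xy + y^2$, so the sum of the
square roots of the lengths never grows. The complete proof is in
Sections~\ref{sec:algorithm} and~\ref{sec:analysis}.
Section~\ref{sec:parameters} extends it to all values of $\alpha$ and $\beta$.

\subsection{Related work}

Several ingredients come from earlier papers. Reingold and Tarjan~\cite{RT}
showed that offline greedy matching has approximation ratio
$\Theta(m^{\log_2 1.5})$. Treating an MPMD algorithm as nearly greedy in a
metric that combines space and time is the approach of Azar and
Jacob-Fanani~\cite{AJ}, who prove a counterpart of Lemma~\ref{lem:greedy} for
their own algorithm. They add the distances in space and time, whereas we take
a weighted maximum.

Our repair step is the \emph{flip} used by Emek, Langner and
Wattenhofer~\cite{ELW} for stable matchings, where it is analyzed through a
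forest. The edges of the repaired matching join the ends of the alternating
paths of~\cite{BKS}. Charging a new edge to the cheaper of two such paths is an
idea of that paper, and so is bounding the cost of a path by a power of an
additive quantity. What we add is the distance that fits \ALG exactly, and the
potential that makes the paths, cycles and trees unnecessary.

\section{Algorithm}
\label{sec:algorithm}

The algorithm \ALG of~\cite{BKS} has parameters $\alpha > 0$ and $\beta > 1$.
It matches two unmatched requests $p$ and $q$ at the first time $\tau$ at which
both have arrived and the following conditions hold.
\begin{itemize}
\item \emph{Budget sufficiency}:
  $\alpha \cdot (\wait_\tau(p) + \wait_\tau(q)) \geq \dist(p,q)$.
\item \emph{Budget balance}:
  $\wait_\tau(p) \leq \beta \cdot \wait_\tau(q)$ and
  $\wait_\tau(q) \leq \beta \cdot \wait_\tau(p)$.
\end{itemize}
Pairs that qualify simultaneously are handled one by one, in any order. The
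rule needs no advance knowledge of the metric space.

Until Section~\ref{sec:parameters}, we fix $\alpha = 1/2$ and $\beta = 2$. We
define the \emph{length} and the \emph{ready time} of a pair of requests as
\begin{align*}
  \len(p,q) &= \max\{\, 2 \cdot \dist(p,q),\ 3 \cdot |\atime(p)-\atime(q)| \,\}
    \enspace,\\
  \ready(p,q) &= \bigl(\atime(p) + \atime(q) + \len(p,q)\bigr)/2 \enspace.
\end{align*}
Both terms of the maximum satisfy the triangle inequality, and hence so does
$\len$.

\begin{observation}
\label{obs:ready}
Requests $p$ and $q$ have arrived and satisfy both conditions at time $\tau$ if
and only if $\tau \geq \ready(p,q)$.
\end{observation}

\begin{proof}
Let $\delta = |\atime(p)-\atime(q)|$. As $\len(p,q) \geq \delta$, both requests
arrive by time $\ready(p,q)$, so it suffices to consider times $\tau$ at which
both have arrived. Their waiting times are then $(W \pm \delta)/2$, where
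$W = 2\tau - \atime(p) - \atime(q)$. Sufficiency says that
$W \geq 2 \cdot \dist(p,q)$. Balance says that $W + \delta \leq 2(W-\delta)$,
that is, $W \geq 3\delta$. Together they say that $W \geq \len(p,q)$, that is,
$\tau \geq \ready(p,q)$.
\end{proof}

Thus, two requests never both stay unmatched past their ready time. In
particular, \ALG matches all $2m$ requests. It creates each of its edges
$(p,q)$ exactly at time $\ready(p,q)$, when the two waiting times add up to
$\len(p,q)$.

\section{Analysis}
\label{sec:analysis}

We consider the edges of \ALG in the order of their creation. A request is
\emph{free} if \ALG has not matched it yet; this includes requests that have
not arrived. Let $\lenALG$ and $\lenOPT$ be the total lengths of the edges of
\ALG and of \OPT. We bound the length of one edge, then the total length, and
finally pass from lengths to costs.

\subsection{Length of a single ALG-edge}

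\begin{lemma}
\label{lem:greedy}
If \ALG is about to match $p$ with $q$, and $r \neq p$ is free, then
$\len(p,q) \leq 2 \cdot \len(p,r)$.
\end{lemma}

\begin{proof}
Both $p$ and $r$ have stayed unmatched until time $\ready(p,q)$, so
$\ready(p,q) \leq \ready(p,r)$. Equivalently,
\[
  \len(p,q) + \bigl(\atime(q) - \atime(p)\bigr)
  \;\leq\; \len(p,r) + \bigl(\atime(r) - \atime(p)\bigr) \enspace.
\]
The arrival times of a pair differ by at most a third of its length. Hence, the
left side is at least $\frac23 \cdot \len(p,q)$ and the right side is at most
$\frac43 \cdot \len(p,r)$.
\end{proof}

\subsection{Total length of ALG-edges}

\begin{lemma}
\label{lem:total}
It holds that $\lenALG \leq (2m-1) \cdot \lenOPT$.
\end{lemma}

\begin{proof}
We maintain a perfect matching $M$ of the free requests, and for each
$e \in M$ a weight $x_e \geq 0$ such that $\len(e) \leq x_e^2$. Let
\[
  \Phi = 2 \Bigl(\sum_{e \in M} x_e\Bigr)^2 - \sum_{e \in M} x_e^2 \enspace.
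\]
Initially, $M$ is the matching of \OPT and $x_e = \sqrt{\len(e)}$, so
$\Phi \leq (2m-1) \cdot \lenOPT$ by the Cauchy--Schwarz inequality. At the end,
$M$ is empty and $\Phi = 0$. It remains to update $M$, whenever \ALG creates an
edge $(p,q)$, so that $\Phi$ drops by at least $\len(p,q)$.

\begin{description}
\item[Case 1 ($M$ contains $(p,q)$).]
Let $x$ be the weight of this edge. We delete the edge. The square of the total
weight drops by at least $x^2$, so $\Phi$ drops by at least
$2x^2 - x^2 \geq \len(p,q)$.

\item[Case 2 ($M$ contains distinct edges $(p,p')$ and $(q,q')$).]
Let $x$ and $y$ be their weights. Lemma~\ref{lem:greedy}, applied at $p$ and at
$q$, gives $\len(p,q) \leq 2 \min\{x^2,y^2\} \leq 2xy$. By the triangle
inequality,
\[
  \len(p',q') \leq x^2 + 2xy + y^2 = (x+y)^2 \enspace.
\]
We may therefore replace the two edges by the edge $(p',q')$ of weight $x+y$.
The total weight does not change, so $\Phi$ drops by
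$(x+y)^2 - x^2 - y^2 = 2xy \geq \len(p,q)$. \qedhere
\end{description}
\end{proof}

\subsection{The competitive ratio}

\begin{theorem}
\label{thm:main}
On inputs with $2m$ requests, \ALG with $\alpha = 1/2$ and $\beta = 2$ is
$9m$-competitive. In particular, its competitive ratio is $O(m^{\log_2 5.5})$.
\end{theorem}

\begin{proof}
For each of its edges $(p,q)$, \ALG pays
$\dist(p,q) + \len(p,q) \leq \frac32 \cdot \len(p,q)$. For each of its edges
$(p,q)$, \OPT pays at least
$\dist(p,q) + |\atime(p)-\atime(q)| \geq \frac13 \cdot \len(p,q)$. By
Lemma~\ref{lem:total}, their total costs satisfy
\[
  \costALG \leq \tfrac32 \cdot \lenALG
  \leq \tfrac32 (2m-1) \cdot \lenOPT
  \leq \tfrac92 (2m-1) \cdot \costOPT \enspace. \qedhere
\]
\end{proof}

\section{Other values of the parameters}
\label{sec:parameters}

The argument covers every choice of parameters once squares are replaced by
another power.

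\begin{theorem}
\label{thm:general}
Let $\alpha > 0$, $\beta > 1$ and $\gamma = (\beta+1)/(\beta-1)$. The
competitive ratio of \ALG is at most
\[
  (1+\alpha) \cdot \max\{\alpha^{-1},\gamma\} \cdot
  \bigl(2 m^{\log_2(1+\beta/2)} - 1\bigr) \enspace.
\]
\end{theorem}

\begin{proof}
Redefine
$\len(p,q) = \max\{\alpha^{-1} \cdot \dist(p,q),\,
\gamma \cdot |\atime(p)-\atime(q)|\}$.
Observation~\ref{obs:ready} still holds, because $\gamma > 1$ and the two
conditions now read $W \geq \alpha^{-1} \cdot \dist(p,q)$ and
$W \geq \gamma\delta$. In Lemma~\ref{lem:greedy}, the constants $\frac23$ and
$\frac43$ become $1 - 1/\gamma$ and $1 + 1/\gamma$, so the factor $2$ becomes
$(\gamma+1)/(\gamma-1) = \beta$.

Let $s = \log_2(\beta+2) > 1$. For all $x, y \geq 0$,
\begin{equation}
\label{eq:power}
  (x+y)^s - x^s - y^s \geq \beta \cdot \min\{x^s, y^s\} \enspace.
\end{equation}
(This inequality also appears in~\cite[Section~4]{BKS}.) Indeed, assume that
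$y \geq x$. Equality holds at $y = x$, and the left side is non-decreasing
in~$y$.

We repeat the proof of Lemma~\ref{lem:total} with initial weights
$x_e = \len(e)^{1/s}$, invariant $\len(e) \leq x_e^s$ and potential
$\Phi = 2(\sum_e x_e)^s - \sum_e x_e^s$. Initially,
$\Phi \leq (2m^{s-1}-1) \cdot \lenOPT$ by H\"older's inequality. In Case~1,
$(\sum_e x_e)^s$ drops by at least $x^s$, so $\Phi$ drops by at least
$x^s \geq \len(p,q)$. In Case~2, Lemma~\ref{lem:greedy} and~\eqref{eq:power}
give $\len(p,q) \leq (x+y)^s - x^s - y^s$. The right side is the drop of
$\Phi$, and the triangle inequality yields $\len(p',q') \leq (x+y)^s$.
Therefore, $\lenALG \leq (2m^{s-1}-1) \cdot \lenOPT$.

The theorem follows, as $\costALG \leq (1+\alpha) \cdot \lenALG$ and
$\lenOPT \leq \max\{\alpha^{-1},\gamma\} \cdot \costOPT$.
\end{proof}

For $\alpha = 1/2$ and $\beta = 1+\varepsilon$ with $0 < \varepsilon \leq 1$,
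the bound is $O(\varepsilon^{-1} m^{\log_2((3+\varepsilon)/2)})$. Hence, \ALG
itself attains the guarantee that Azar and Jacob-Fanani~\cite{AJ} proved for
their algorithm.

\section{Conclusions}

The algorithm of Bienkowski, Kraska and Schmidt is greedy up to a factor of
$\beta$ in a suitable distance, and one potential function turns this fact into
a competitive ratio. For their parameters, the ratio is at most $9m$.

As noted in~\cite{BKS}, \ALG computes a greedy matching when all requests
arrive together, so by~\cite{RT} its ratio is $\Omega(m^{\log_2 1.5})$. The
exponent in Theorem~\ref{thm:general} approaches $\log_2 1.5$ as $\beta$ tends
to~$1$. We do not determine the exact exponent for a fixed $\beta$; for
$\beta = 2$ it lies between $\log_2 1.5 \approx 0.58$ and~$1$.

\begin{thebibliography}{10}

\bibitem{Ahmadian}
Sara Ahmadian, Shuchi Chawla, Ravi Kumar, Manish Purohit, and Shirley Zhang.
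\newblock A general framework for matching with delays.
\newblock arXiv:2610.21285, 2026.

\bibitem{Ashlagi}
Itai Ashlagi, Yossi Azar, Moses Charikar, Ashish Chiplunkar, Ofir Geri, Haim
Kaplan, Rahul Makhijani, Yuyi Wang, and Roger Wattenhofer.
\newblock Min-cost bipartite perfect matching with delays.
\newblock In {\em Proc. APPROX/RANDOM}, 2017.

\bibitem{ACK}
Yossi Azar, Ashish Chiplunkar, and Haim Kaplan.
\newblock Polylogarithmic bounds on the competitiveness of min-cost perfect
matching with delays.
\newblock In {\em Proc. SODA}, pages 1051--1061, 2017.

\bibitem{AJ}
Yossi Azar and Amit Jacob-Fanani.
\newblock Deterministic min-cost matching with delays.
\newblock arXiv:1806.03708, 2018.

\bibitem{BKLS}
Marcin Bienkowski, Artur Kraska, Hsiang-Hsuan Liu, and Pawe{\l} Schmidt.
\newblock A primal-dual online deterministic algorithm for matching with delays.
\newblock In {\em Proc. WAOA 2018}, pages 51--68. arXiv:1804.08097.

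\bibitem{BKS}
Marcin Bienkowski, Artur Kraska, and Pawe{\l} Schmidt.
\newblock A match in time saves nine: Deterministic online matching with delays.
\newblock In {\em Proc. WAOA 2017}, pages 132--146. arXiv:1704.06980.

\bibitem{DW}
Marc Dufay and Roger Wattenhofer.
\newblock A deterministic polylogarithmic competitive algorithm for matching
with delays.
\newblock In {\em Proc. SODA}, 2026. arXiv:2510.20588.

\bibitem{EKW}
Yuval Emek, Shay Kutten, and Roger Wattenhofer.
\newblock Online matching: haste makes waste!
\newblock In {\em Proc. STOC}, pages 333--344, 2016.

\bibitem{ELW}
Yuval Emek, Tobias Langner, and Roger Wattenhofer.
\newblock The price of matching selfish vertices.
\newblock arXiv:1112.4632, 2011.

\bibitem{RT}
Edward~M. Reingold and Robert~E. Tarjan.
\newblock On a greedy heuristic for complete matching.
\newblock {\em SIAM Journal on Computing}, 10(4):676--681, 1981.

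\end{thebibliography}

\end{document}
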